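\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\newcounter{para}
\newcommand{\para}{\medskip\refstepcounter{para}\noindent\textbf{\thepara.} }
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\Cc}{\mathscr C}\newcommand{\Dd}{\mathscr D}
\newcommand{\Ee}{\mathscr E}\newcommand{\Hh}{\mathscr H}
\newcommand{\Pp}{\mathscr P}\newcommand{\Rr}{\mathscr R}
\newcommand{\Ss}{\mathscr S}\newcommand{\Oo}{\mathscr O}
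\newcommand{\al}{\mathfrak a}\newcommand{\mm}{\mathfrak m}
\newcommand{\zz}{\mathfrak z}
\newcommand{\ip}{\boldsymbol i}\newcommand{\rp}{\boldsymbol r}
\newcommand{\EE}{\mathbf E}\newcommand{\LL}{\mathbf L}
\newcommand{\MM}{\mathbf M}\newcommand{\Wt}{\widetilde W}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\diag}{diag}

\title[Hecke modules and the cuspidal filtration]
{Hecke modules and the cuspidal filtration for $p$-adic groups over coefficient rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a non-Archimedean local field with residue field of order $q$, and let $R$ be any commutative $\ZZ[q^{-1/2}]$-algebra. We show that the category of smooth $R$-representations of $G$ has a finite filtration whose quotients are equivalent to categories of cuspidal representations endowed with operators satisfying Iwahori--Matsumoto relations. The quasi-projectivity theorem of M\'inguez and S\'echerre becomes a necessary and sufficient criterion, valid for all $G$, all $R$ and all finitely generated cuspidal data.
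\end{abstract}

\maketitle

\section*{Introduction}

\para
Let $F$ be a non-Archimedean local field whose residue field has characteristic $p$ and order $q$, and let $G$ be the group of $F$-points of a connected reductive group. Suppose for a moment that $G$ is an inner form $\GL_m(D)$ of a general linear group, and that the coefficients lie in an algebraically closed field of characteristic $\ell\neq p$. M\'inguez and S\'echerre attach a semisimple type $(\mathbf J,\boldsymbol\lambda)$ to each inertial class of cuspidal pairs. They prove in \cite[Th\'eor\`eme 2]{MS1} that $Q=\ind_{\mathbf J}^G\boldsymbol\lambda$ is \emph{quasi-projective}: every morphism from $Q$ to a quotient of $Q$ lifts to an endomorphism. The irreducible quotients of $Q$ then correspond to the simple modules over the affine Hecke algebra $\End_G(Q)$.

In the complex case one has much more, namely an equivalence between a block and a category of modules. Two things prevent this modulo $\ell$. Induced representations may have cuspidal subquotients. Moreover, cuspidal representations have extensions that do not come from unramified twisting, and $\End_G(Q)$ does not see them. We show that the second obstacle can be removed entirely, for every $G$ and over rings as well as fields, and that the first is accounted for by a finite filtration.

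\para
Let $R$ be a commutative $\ZZ[q^{-1/2}]$-algebra and $M$ a Levi subgroup of $G$. Write $M^0$ for the subgroup of $M$ generated by its compact subgroups, $N$ for the normalizer of $M$, and $\Wt=N/M^0$. Choose a representative $n_x\in N$ of each $x\in\Wt$, with $n_1=1$. Let $\Cc_R(M)$ be the category of \emph{all} smooth $R$-representations of $M^0$ whose proper Jacquet modules vanish. We impose no finiteness or semisimplicity condition. For a parabolic subgroup $P$ with Levi factor $M$, put
\[
I_P\sigma=\ip_P\big(\ind_{M^0}^M\sigma\big),\qquad \sigma\in\Cc_R(M).
\]
The representation $Q$ above is of this form, with $\sigma$ irreducible. Our first result says that $I_P$ behaves like Harish-Chandra induction for a finite reductive group (see Theorem \ref{stable} and Proposition \ref{free}).

\begin{main}\label{A}
Up to isomorphism, the functor $I_P$ does not depend on $P$. For all $P,P'$ with Levi factor $M$, there is an isomorphism of representations of $M^0$, natural in $\sigma\in\Cc_R(M)$:
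\[
\rp_{P'}(I_P\sigma)\simeq\bigoplus_{x\in\Wt}{}^{n_x}\sigma .
\]
\end{main}

\para\label{defH}
The group $\Wt$ acts on a real affine space, and its reflections generate an affine Weyl group. The choice of an alcove gives a set $S$ of simple reflections and a length function $l$ on $N$. We construct two families of structure constants, which do not depend on $R$ and act naturally on all objects of $\Cc_R(M)$. The first is a $2$-cocycle $\gamma$ of the finite group $N/M$, with values in the central automorphisms of this category. It is an explicit product of values at infinity of Harish-Chandra's $j$-functions. The second consists of operators $b(n)$, for $n\in N$ above $S$, which come from the poles of the intertwining operators.

A \emph{Hecke module} is an object of $\Cc_R(M)$ endowed with $R$-linear operators $T_n$, $n\in N$, satisfying the relations
\begin{align}
T_m&=m &&\text{for } m\in M^0,\tag{H1}\label{H1}\\
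T_nT_{n'}&=\gamma(n,n')\,T_{nn'} &&\text{if } l(nn')=l(n)+l(n'),\tag{H2}\label{H2}\\
T_n^2&=\gamma(n,n)\,n^2+b(n)\,T_n &&\text{for } n \text{ above } S.\tag{H3}\label{H3}
\end{align}
Hecke modules form an abelian category $\Hh_R(M)$.

The \emph{corank} of $M$ is the dimension of its split centre minus that of the split centre of $G$. Let $\Rr_d$ be the category of smooth $R$-representations of $G$ whose Jacquet modules vanish for all Levi subgroups of corank $>d$. Thus $\Rr_{-1}=0$, the category $\Rr_0$ consists of the cuspidal representations, and $\Rr_d$ is the whole category when $d$ is the semisimple $F$-rank of $G$. Here is our main result (see \S\ref{equiv}).

\begin{main}\label{B}
For every $d\geq0$, the Jacquet functors induce an equivalence of categories
\[
\Rr_d/\Rr_{d-1}\simeq\prod_M\Hh_R(M),
\]
where $M$ runs over the Levi subgroups of corank $d$, up to conjugacy.
\end{main}

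\para
The theorem of M\'inguez and S\'echerre now takes the following sharp form (see \S\ref{crit}).

\begin{main}\label{C}
Let $\sigma\in\Cc_R(M)$ be finitely generated. Then $I_P\sigma$ is quasi-projective if and only if, for every $n\in N$, every morphism from $\sigma$ to a quotient of ${}^n\sigma$ lifts to ${}^n\sigma$.
\end{main}

The condition is automatic for irreducible $\sigma$, and this is the case treated in \cite{MS1}. It is a real condition for lattices. For instance, a lattice in a maximal simple $\ell$-adic type of $\GL_m(D)$ induces a quasi-projective representation exactly when the length $a$ of the reduction, studied in \cite[Th\'eor\`eme 1]{MS1}, is equal to $1$ (see \S\ref{types}).

\para
One may ask when the quotient in Theorem \ref{B} can be dispensed with. Let $\langle X\rangle$ denote the smallest Serre subcategory that contains $X$ and is closed under direct sums. The next result is proved in \S\ref{flat}.

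\begin{main}\label{D}
Let $R$ be an algebraically closed field, let $M$ have corank $d$, and let $\sigma$ be an irreducible constituent of the restriction to $M^0$ of an irreducible cuspidal representation of $M$. Put $Q=I_P\sigma$ and $H=\End_G(Q)$. The following are equivalent.
\begin{enumerate}
\item The functor of Theorem \ref{B} is an equivalence from $\langle Q\rangle$ to the category of Hecke modules which, as representations of $M^0$, lie in $\langle\bigoplus_x{}^{n_x}\sigma\rangle$.
\item No nonzero subquotient of $Q$ lies in $\Rr_{d-1}$.
\item $Q$ is flat over $H$.
\end{enumerate}
These conditions hold if $H$ has finite global dimension. For $G=\GL_m(D)$, they hold only in that case.
\end{main}

We do not know whether the last sentence is true for every $G$. Nor do we describe the extensions between different layers of the filtration, or compute $\gamma$ and $b$ in closed form for a general group.

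\para
Let us place these results among earlier ones. For complex coefficients, $\Cc_\CC(M)$ is semisimple and the filtration splits, by Bernstein's decomposition. For irreducible $\sigma$, the representation $I_P\sigma$ is then Bernstein's progenerator, known to be independent of $P$. Its endomorphism algebra was studied by Heiermann \cite{Hei} and Solleveld \cite{Sol}; see also \cite{HT} for recent work on complex types, and \cite{Dr} for classical groups in banal characteristic. Adler, Fintzen, Mishra and Ohara \cite{AFMO} give Iwahori--Matsumoto presentations for the Hecke algebras of a large class of irreducible types, in any characteristic other than $p$. The use of quasi-projectivity for $p$-adic groups goes back to Vign\'eras and Arabia \cite{V98}; see also \cite{Ku}.

In all these works the cuspidal datum is semisimple and defined over a field. Our subject is what happens without these two assumptions. In that direction, Helm \cite{Helm} studied the endomorphisms of integral projective representations of $\GL_n(F)$, and Dat and Fintzen \cite{DF} reduce the integral blocks of tame groups to depth zero. The model for \eqref{H1}--\eqref{H3} is Vign\'eras's presentation \cite{V16} of the pro-$p$ Iwahori Hecke algebra, with $M^0$ in place of the finite torus. The finite analogue of the first assertion of Theorem \ref{A} is due to Dipper and Du \cite{DD} and to Howlett and Lehrer \cite{HL}.

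\para
The proof uses no types. For each alcove we correct the usual rational intertwining operator, in a unique way, so as to remove its poles without changing its behaviour at infinity (Section \ref{S3}). All the relations follow from this uniqueness (Section \ref{S4}). The idea of characterizing a map by degree bounds depending on an alcove is borrowed from the stable envelopes of Maulik and Okounkov (see \cite[\S9]{Ok} and \cite{SZZ}). The passage to the operators $T_n$ follows the method of alcove walks \cite{Go,V16}.

The arithmetic input is that the $j$-function has an invertible value at infinity over $\ZZ[q^{-1/2}]$ (Section \ref{S2}). To prove this we use the finiteness theorems of Dat, Helm, Kurinczuk and Moss \cite{DHKM}, the universal $j$-function of Moss and Trias \cite{MT}, and an argument in the style of Dat's $\nu$-tempered representations \cite{Dat}.

\section*{Notation and conventions}
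\setcounter{para}{0}

\para
We put $\ZZ'=\ZZ[q^{-1/2}]\subset\RR$. All representations are smooth. We write $\bar P$ for the parabolic subgroup opposite to $P$, and $U,U',\bar U$ for the unipotent radicals of $P,P',\bar P$. The normalized parabolic functors $\ip_P$ and $\rp_P$ are exact and commute with direct sums. The functor $\rp_P$ is left adjoint to $\ip_P$. By \cite[Corollary 1.3]{DHKM}, $\rp_{\bar P}$ is right adjoint to $\ip_P$ over any $\ZZ'$-algebra.

\para
We fix a maximal split torus, contained in all our Levi subgroups, and a maximal compact subgroup $K$ attached to a special vertex of its apartment. The Haar measure of a unipotent group gives volume $1$ to its intersection with $K$. For an open pro-$p$ subgroup $K'$, we write $\varepsilon_{K'}$ for the averaging idempotent.

\para
An operator defined naturally on $\ZZ'$-representations commutes with their endomorphisms, so it is $R$-linear on $R$-representations. We therefore carry out all constructions over $\ZZ'$.

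\section{Preliminaries}\label{S1}

\subsection{}\label{groups}
Fix $M$ and let $\Pp$ be the set of parabolic subgroups with Levi factor $M$. Put $W=N/M$, $\Lambda=M/M^0$ and $\VV=\Lambda\otimes\RR$. The lattice $\Lambda$ is written additively, and $\bar m$ is the class of $m\in M$. Let $A$ be the group of values, at a fixed uniformizer, of the cocharacters of the split centre of $M$. It embeds in $\Lambda$ with finite index, and $W$ acts faithfully on it.

Throughout, $w,w'$ denote the images in $W$ of $n,n'\in N$, and $k\in K\cap N$ denotes a representative of $w$. As $K\cap M\subset M^0$, we have $\Wt=\Lambda\rtimes W$, and $n=mk$ acts on $\VV$ by $y\mapsto\bar m+wy$.

By a \emph{root} we mean an indivisible root of the split centre of $M$, seen as a linear form on $\VV$. The set $\Pp$ corresponds to the chambers of the root hyperplanes. A root $\alpha$ determines a Levi subgroup $L_\alpha$ in which $M$ is maximal, and the kernel $\Lambda_\alpha$ of $\Lambda\to L_\alpha/L_\alpha^0$ is infinite cyclic. The group $(N\cap L_\alpha)/M$ has order at most $2$. Its nontrivial element $s_\alpha$, if there is one, acts by $-1$ on $\Lambda_\alpha$ and trivially on $\Lambda/\Lambda_\alpha$. The elements of $\Lambda_\alpha s_\alpha$ are then affine reflections. Their fixed hyperplanes are the \emph{walls of direction $\alpha$}.

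The walls form a locally finite $\Wt$-stable family. By \cite[V.3]{Bou}, the reflections generate a Coxeter group acting simply transitively on the \emph{alcoves}, the connected components of the complement of the walls. Fix an alcove $\al$. Let $S$ be the set of reflections in its walls, and let $l(n)$ be the number of walls separating $\al$ from $n\al$. Every $n\in N$ is a product of $l(n)$ elements above $S$ and one element of length $0$.

\subsection{}\label{operators}
Put $\Cc=\Cc_{\ZZ'}(M)$. For $\sigma\in\Cc$, the representation ${}^n\sigma$ is $m\mapsto\sigma(n^{-1}mn)$, on the same space. Let $\Dd$ be the ring of additive endomorphisms of the forgetful functor on $\Cc$. Its elements commute with all morphisms of $\Cc$, and in particular preserve subobjects. Those that commute with $M^0$ are called \emph{central}. The group $N$ acts on $\Dd$, in such a way that any morphism $t:{}^n\sigma\to\sigma'$ satisfies $tz={}^nz\,t$ for $z\in\Dd$, where $z$ acts through $\sigma$ on the left-hand side.

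\subsection{}
For $\sigma,\sigma'\in\Cc$ we write $\Sigma=\ind_{M^0}^M\sigma$ and $\Sigma'=\ind_{M^0}^M\sigma'$. We have $\Sigma=\bigoplus_{\nu\in\Lambda}\Sigma_\nu$, where $\Sigma_\nu$ consists of the functions supported on the coset $\nu$. These are said to have \emph{weight} $\nu$. An element $m\in M$ shifts weights by $-\bar m$.

A \emph{$w$-map} between representations $\tau,\tau'$ of $M$ is a linear map $\theta$ such that $\theta(me)=kmk^{-1}\theta(e)$. It defines a morphism
\[
[\theta]:\ip_P\tau\to\ip_{wP}\tau',\qquad ([\theta]f)(g)=\theta(f(k^{-1}g)).
\]
Changing $k$ amounts to composing $\theta$ with an element of $M^0$, which will never matter.

For $n\in N$, the formula $(\theta_ne)(m)=e(n^{-1}mk)$ defines a bijective $w$-map from $\Sigma$ to $\ind_{M^0}^M{}^n\sigma$, sending weight $\nu$ to weight $n\nu$. Put
\[
\lambda_n=[\theta_n]:I_P\sigma\to I_{wP}({}^n\sigma).
\]
This isomorphism does not depend on $k$. We have $\lambda_n\lambda_{n'}=\lambda_{nn'}$, and $\lambda_m=I_P(\sigma(m)^{-1})$ for $m\in M^0$.

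\subsection{}\label{J}
Let $\tau$ be a cuspidal representation of $M$, that is, one whose proper Jacquet modules vanish. We use the geometric lemma, which holds over $\ZZ'$ (see \cite[\S2.4]{MT}). It shows first that the Jacquet module of $\ip_P\tau$ is zero for any Levi subgroup containing no conjugate of $M$.

For $P,P'\in\Pp$, put $\partial(P,P')=\dim(U'\cap\bar U)$. Filter $\rp_{P'}\ip_P\tau$ by the $(P,P')$-double cosets, those of larger dimension giving the subobjects. Only the cosets $Pk^{-1}P'$, $w\in W$, contribute. Such a coset has dimension $\partial(wP,P')$ modulo $P$. Its contribution is identified with $\tau$ by
\[
f\mapsto\int_{k^{-1}U'k\cap\bar U}f(uk^{-1})\,du,
\]
and $m\in M$ acts on it as $\tau(k^{-1}mk)$. Besides its action as a subgroup of $M$, the group $A$ acts on $\ip_P\tau$ and $\rp_{P'}\ip_P\tau$ through $\tau$. We denote this second action by $t$. On the piece indexed by $w$, an element $a\in A$ acts as $t(w^{-1}a)$.

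Let $\Ss\subset\ZZ[A]$ be the multiplicative set generated by the $a-a'$ with $a\neq a'$, and suppose that it acts invertibly on $\tau$. Choose $a\in A$ with trivial stabilizer in $W$. Then $\rp_{P'}\ip_P\tau$ is the direct sum of the kernels of the $a-t(w^{-1}a)$, and this splits the filtration. The projection onto the piece $w=1$ defines, by adjunction, the intertwining operator
\[
J_{P'|P}:\ip_P\tau\to\ip_{P'}\tau
\]
of \cite[IV.1]{Wal} and \cite[\S7]{Dat}. It is the only morphism commuting with $t(A)$ such that $(J_{P'|P}f)(1)=\int_{U'\cap\bar U}f(u)\,du$ whenever $f$ vanishes on the boundary of $PP'$. It is natural in $\tau$, it is compatible with induction in stages, and $J_{wP'|wP}[\theta]=[\theta]J_{P'|P}$ for any $w$-map $\theta$.

We have $J_{P''|P'}J_{P'|P}=J_{P''|P}$ when $\partial(P,P'')=\partial(P,P')+\partial(P',P'')$. Let us recall why. Let $f$ vanish on the boundary of $PP''$, and let $x,g$ lie in the closures of $PP'$ and $P'P''$. If $f(xg)\neq0$, a count of dimensions gives $x\in PP'$ and $g\in P'P''$. So $(J_{P''|P'}J_{P'|P}f)(1)$ is given by the iterated integral, and Fubini's theorem applies.

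Suppose that $P,P'$ are adjacent along $\ker\alpha$. As $J_{P|P'}J_{P'|P}$ commutes with $t(A)$, it is of the form $[j_\alpha]$ for a natural endomorphism $j_\alpha$ of $\tau$, which can be computed in $L_\alpha$. Computing $J_{P'|P}J_{P|P'}J_{P'|P}$ in two ways gives $j_{-\alpha}=j_\alpha$. By induction along a gallery, we get for arbitrary $P,P',P''$
\begin{equation}\label{JJ}
J_{P''|P'}J_{P'|P}=\Big[\prod j_\alpha\Big]J_{P''|P},
\end{equation}
the product being over the root hyperplanes that separate $P'$ from both $P$ and $P''$.

\subsection{}
Let $\Xi$ be the set of linear forms on $\VV$ that are injective on $\Lambda$. For $\xi\in\Xi$ and $e\in\Sigma$, let $\deg_\xi e$ be the maximum of $\xi$ on the weights occurring in $e$, with $\deg_\xi0=-\infty$. Multiplication by $a-a'$ adds $\max(-\xi(\bar a),-\xi(\bar a'))$ to the degree. So $\Sigma$ embeds in $\Sigma_\Ss=\Ss^{-1}\Sigma$, and $\deg_\xi$ extends to $\Sigma_\Ss$, where it is still ultrametric.

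A morphism $\ip_P\Sigma_\Ss\to\ip_{P'}\Sigma'_\Ss$ is \emph{integral} if it sends $I_P\sigma$ into $I_{P'}\sigma'$. A $w$-map $\Sigma_\Ss\to\Sigma'_\Ss$ is \emph{integral} if it sends $\Sigma$ into $\Sigma'$.

\begin{lemm}\label{triang}
\begin{enumerate}
\item Every morphism $I_P\sigma\to I_{P'}\sigma'$ extends uniquely to a morphism $\ip_P\Sigma_\Ss\to\ip_{P'}\Sigma'_\Ss$.
\item Every morphism $\psi:\ip_P\Sigma_\Ss\to\ip_{P'}\Sigma'_\Ss$ is uniquely of the form $\sum_{w\in W}J_{P'|wP}[\psi_w]$, where $\psi_w$ is a $w$-map.
\item If $\psi$ is integral and $\partial(wP,P')$ is maximal among the $w$ with $\psi_w\neq0$, then $\psi_w$ is integral.
\end{enumerate}
\end{lemm}

\begin{proof}
As $\Ss$ is $W$-stable, one sees on the graded pieces that $\rp_{P'}\ip_P\Sigma_\Ss$ is the localization of $\rp_{P'}\ip_P\Sigma$ for the action of $\Ss$ through $M$. Frobenius reciprocity gives (1), and together with the splitting of \S\ref{J} it gives (2).

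For (3), let $e\in\Sigma$. Lift $e$ from the graded piece indexed by $w$ to a function $f\in I_P\sigma$. In the split Jacquet module, $f$ has component $e$ at $w$, and its other components belong to double cosets of larger dimension. Hence $\psi_w(e)=(\psi f)(1)$ lies in $\Sigma'$.
\end{proof}

\begin{defi}
Let $y\in\VV$. A $w$-map $\theta:\Sigma_\Ss\to\Sigma'_\Ss$ is \emph{$y$-negative} if
\[
\deg_\xi(\theta e)-\xi(y)<\deg_{\xi\circ w}(e)-\xi(wy)\qquad\text{for all }\xi\in\Xi\text{ and }e\neq0.
\]
A morphism $\psi$ is $y$-negative if all the $\psi_w$ are.
\end{defi}

It is enough to test the inequality on homogeneous elements of $\Sigma$. Sums and composites of $y$-negative maps are $y$-negative, and so are their composites with morphisms coming from $\Cc$. Conjugation by $\theta_n$ turns $y$-negative maps into $ny$-negative maps. For $w=1$ the condition does not involve $y$, and we just say \emph{negative}.

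\begin{lemm}\label{rigid}
A morphism or a $w$-map that is both integral and $y$-negative is zero.
\end{lemm}

\begin{proof}
By Lemma \ref{triang}(3), it suffices to treat a $w$-map $\theta$. If $e$ has weight $\nu$, any weight $\nu'$ of $\theta e$ satisfies $\xi(\nu'-y)<\xi(w(\nu-y))$ for all $\xi\in\Xi$. This is impossible, since $\Xi=-\Xi$.
\end{proof}

\section{The value at infinity of the $j$-function}\label{S2}

In the complex case, the behaviour of $j_\alpha$ at infinity is given by a formula of Silberger, whose proof uses unitarity. Over a ring, we must show that the leading coefficient is invertible, and that there are no higher terms, even nilpotent ones. This section proves the following statement.

\begin{prop}\label{const}
For each root $\alpha$, there is a unique central element $c_\alpha\in\Dd^\times$ such that $j_\alpha-c_\alpha$ is negative on $\Sigma_\Ss$ for all $\sigma\in\Cc$. One has $c_{-\alpha}=c_\alpha$ and ${}^nc_\alpha=c_{w\alpha}$.
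\end{prop}

Uniqueness follows from Lemma \ref{rigid} and implies the last two formulas. For existence we may assume that $G=L_\alpha$, and we do so throughout this section. Fix a generator $h$ of $\Lambda_\alpha$ and an element $a\in A$ with $\bar a=\mu h$, $\mu\geq1$. Put $\Delta=a-a^{-1}$.

The operator $a-t(a^{-1})$ maps $\rp_{\bar P}\ip_P\tau$ into the piece given by the open double coset, and acts on that piece as $\Delta$. So $\Delta J_{\bar P|P}$ is defined for every cuspidal $\tau$. The operators $J_{\bar P|P}$ and $j_\alpha$ are defined as soon as $\Delta$ is invertible on $\tau$.

\subsection{A non-vanishing lemma}

\begin{lemm}\label{nonzero}
Let $\Oo$ be a $\ZZ'$-algebra which is a discrete valuation ring. Let $\tau\neq0$ be an admissible cuspidal representation of $M$ over its fraction field, on which $A$ acts by a character $\omega$. Suppose that $\omega$ takes unit values on the elements of $A$ that are central in $G$, and that $\omega(a)$ is not a unit. Then $j_\alpha\neq0$ on $\tau$.
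\end{lemm}

\begin{proof}
Replacing $a$ by its inverse if necessary, assume that $|\omega(a)|<1$. Name $P$ and $\bar P$ so that $a$ contracts $\bar U$. Suppose that $j_\alpha=0$, and let $\pi\neq0$ be the image of $J_{\bar P|P}$. It is killed by $J_{P|\bar P}$, so $\omega$ does not occur in $\rp_P\pi$. If $W$ is trivial, then $\rp_P\pi=0$. Otherwise $P$ and $\bar P$ are conjugate, and ${}^{s_\alpha}\omega$ does not occur in $\rp_{\bar P}\pi$. In both cases $A$ acts on $\rp_{\bar P}\pi$ by $\omega$, and the Jacquet module of $\pi$ vanishes for each maximal parabolic subgroup not conjugate to $\bar P$.

We claim that the coefficients of $\pi$ are bounded. Fix a minimal parabolic subgroup in $\bar P$. Let $A^-$ be the monoid of values at the uniformizer of those cocharacters of the maximal split torus that are dominant for it. If $K'$ is an open pro-$p$ subgroup with Iwahori factorizations, the map $x\mapsto\varepsilon_{K'}\pi(x)\varepsilon_{K'}$ is multiplicative on $A^-$. By Jacquet's lemma, the nonzero eigenvalues of this operator are eigenvalues of $x$ on the unnormalized Jacquet module for the parabolic subgroup contracted by $x$.

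When that subgroup is maximal or equal to $G$, these eigenvalues lie in $\Oo$ by the first paragraph. Every element of $A^-$ has a power that is a product of such elements, and $A^-$ is finitely generated. So our commuting operators generate a finite $\Oo$-algebra. The claim follows, because $G=CA^-C$ for some compact set $C$, by the Cartan decomposition.

A nonzero vector of $\pi$ therefore generates an admissible $\Oo G$-module. By \cite[Corollary 1.5]{DHKM}, Jacquet functors preserve admissibility over Noetherian $\ZZ[1/p]$-algebras. Evaluating at $1$, we obtain a nonzero admissible $\Oo M$-submodule of $\tau$. It is stable under $\omega(a)^{-1}$, which is absurd.
\end{proof}

\subsection{Complex representations}

Let $\tau$ be an irreducible complex representation of $M$, not necessarily cuspidal. Harish-Chandra's function $j_\tau$ associates with an unramified character $\chi$ the scalar $J_{P|\bar P}J_{\bar P|P}$ on $\ip_P(\tau\chi)$. It is a rational function of $Y=\chi(h)$.

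\begin{lemm}\label{complex}
The function $j_\tau$ has the same finite limit at $Y=0$ and at $Y=\infty$. This limit depends only on the Bernstein component of $\tau$, and it is a unit of $\overline\ZZ[1/p]$.
\end{lemm}

\begin{proof}
Let $(M_1,\tau_1)$ be the cuspidal support of $\tau$. By the product formula \cite[IV.3]{Wal}, $j_\tau(\chi)$ is the product of the corank one $j$-functions of $\tau_1\chi$, over the roots of $M_1$ that occur in $U$. As $Y$ tends to $0$ or $\infty$, so does the variable of each factor. We may thus assume that $\tau$ is cuspidal. By Silberger's formula (\cite{Sil}; see also \cite[\S3]{Sol}), $j_\tau$ is then a nonzero constant multiple of
\[
\frac{(1-uX)(1-uX^{-1})(1+vX)(1+vX^{-1})}{(1-X^2)(1-X^{-2})},
\]
where $u,v>0$ and $X$ is a nonconstant monomial in $Y$. So the two limits have a common value $c\neq0$, which is unchanged by twisting $\tau$.

It remains to show that $c$ becomes a unit under every isomorphism $\CC\simeq\overline\QQ_\ell$, $\ell\neq p$. Twist $\tau$ so that its central character has finite order. By \cite[II.4]{V96}, it then has an admissible lattice $\tau_\Oo$ over the ring of integers $\Oo$ of a finite extension of $\QQ_\ell(\sqrt q)$. Let $\kappa$ be the residue field of $\Oo$. Choose a homomorphism $\phi:M\to\ZZ$ that is trivial on $M^0$ and on the centre of $G$, with $\phi(a)\neq0$, and take $\chi=z^\phi$. Then
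\[
j_\tau=c\prod_i\frac{z-u_i}{z-v_i},\qquad u_i,v_i\in\overline\QQ_\ell^{\times},
\]
with no cancellation. If $z\in\overline\QQ_\ell^\times$ is not a unit, then $\Delta$ is invertible on $\tau\chi$, so $z$ is not a pole. By Lemma \ref{nonzero} it is not a zero either. Hence the $u_i$ and $v_i$ are units, and the Gauss norm of $j_\tau$ is $|c|$.

Let $\Oo'$ be the localization of $\Oo[z]$ at the kernel of $\Oo[z]\to\kappa[z]$. As $\Delta$ is invertible on $(\tau_\Oo\otimes\Oo')z^\phi$, the scalar $j_\tau$ preserves this module, so it lies in $\Oo'$. By naturality, its image in $\kappa(z)$ is the operator $j_\alpha$ on $(\tau_\Oo\otimes\kappa(z))z^\phi$. This is nonzero, by Lemma \ref{nonzero} applied to $\kappa[z]_{(z)}$. So the Gauss norm of $j_\tau$ is $1$.
\end{proof}

\subsection{The general case}

For a representation $\tau$ of $M$, let $\tau[\Lambda]=\tau\otimes\ZZ[\Lambda]$ be its universal unramified twist, and now write $Y$ for $h$ seen in $\ZZ[\Lambda]$. Fix a bound on the depth, and let $\zz$ be the centre of the corresponding direct factor of the category of $\ZZ'$-representations of $M$. It acts on $\tau[\Lambda]$ through $\tau$. We use the following theorem of Moss and Trias.

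\begin{theo}[\cite{MT}]\label{univ}
Invert the elements of $\zz[Y^{\pm1}]$ whose two extreme coefficients are units. Then $J_{\bar P|P}$ and $J_{P|\bar P}$ are defined on the representations induced from $\tau[\Lambda]$, for all finitely generated $\tau$ within the depth bound, naturally in $\tau$ and compatibly with extension of scalars. Their composite is multiplication by an element $j$ of the localization of $\zz[Y^{\pm1}]$, which does not depend on $\tau$.
\end{theo}

For cuspidal $\tau$ these operators agree with ours, since they commute with $t(A)$ and extend the integral on the open double coset.

\begin{proof}[Proof of Proposition \ref{const}]
Expand $j$ in $\zz((Y))$ and in $\zz((Y^{-1}))$. Projective $\ZZ'$-representations are torsion-free, so $\zz$ embeds in its complex analogue. The latter is the ring of regular functions on finitely many Bernstein components. By Lemma \ref{complex}, the expansions therefore have the form
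\[
j=c+O(Y),\qquad j=c+O(Y^{-1}),
\]
with the same $c\in\zz$. Moreover $c$ takes finitely many values, all of them units of $\overline\ZZ[1/p]$. So $c$ is a root of a monic polynomial over $\ZZ[1/p]$ with invertible constant term, and $c\in\zz^\times$.

Let $\sigma\in\Cc$ be finitely generated, with $\Sigma$ within the depth bound. On $\Sigma[\Lambda]$, the operator $\Delta^2j_\alpha$ is $(aY^\mu-a^{-1}Y^{-\mu})^2j$, where $a$ acts through $\Sigma$. The two expansions show that it equals $\sum_{|i|\leq2\mu}z_iY^i$, with $z_i\in\End_M(\Sigma)$ and $z_{\pm2\mu}=ca^{\pm2}$.

The map $\Sigma\to\Sigma[\Lambda]$ that sends $e\in\Sigma_\nu$ to $e\otimes(-\nu)$ is $M$-equivariant, so it commutes with $\Delta^2j_\alpha$. It follows that $\Delta^2j_\alpha=\sum z_i$ on $\Sigma$, and that $z_i$ shifts weights by $-ih$. Taking $i=2\mu$, we see that $c$ preserves weights. So it is induced by a natural automorphism $c_\alpha$ of $\sigma$. The operator $\Delta^2(j_\alpha-c_\alpha)$ involves only shifts by $ih$ with $|i|<2\mu$, while division by $\Delta^2$ lowers $\deg_\xi$ by $2\mu|\xi(h)|$. Hence $j_\alpha-c_\alpha$ is negative. An arbitrary $\sigma$ is the union of its finitely generated subobjects, and the result follows.
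\end{proof}

For $P,P',P''\in\Pp$, put
\[
c(P,P',P'')=\prod c_\alpha,
\]
the product being over the same hyperplanes as in \eqref{JJ}. If $\epsilon(P,P')\in\{0,1\}$ records whether $\ker\alpha$ separates $P$ from $P'$, the exponent of $c_\alpha$ in this product is
\begin{equation}\label{expo}
\tfrac12\big(\epsilon(P,P')+\epsilon(P',P'')-\epsilon(P,P'')\big).
\end{equation}

\section{Integral intertwining operators}\label{S3}

In the complex case, one removes the poles of $J_{P'|P}$ by using the semisimplicity of $\Cc_\CC(M)$. That argument is not available here, and it would not give a natural map. Instead we expand the polar part into a series indexed by the walls, and we truncate this series at a point $y\in\VV$ lying on no wall.

\subsection{Corank one}

\begin{lemm}\label{one}
Let $P,P'$ be adjacent along $\ker\alpha$. There is a morphism $\Phi^y:I_P\sigma\to I_{P'}\sigma$ such that $\Phi^y-J_{P'|P}$ is $y$-negative. It depends only on the position of $y$ relative to the walls of direction $\alpha$. If exactly one such wall separates $y$ from $y'$, and if $n$ lies above the reflection in that wall, then
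\[
\Phi^y-\Phi^{y'}=I_{P'}(\beta)\circ\lambda_n
\]
for some $\beta\in\Dd$ which is a morphism ${}^n\sigma\to\sigma$ for each $\sigma$.
\end{lemm}

\begin{proof}
By induction in stages we may assume that $G=L_\alpha$ and $P'=\bar P$. We use the notation of Section \ref{S2} and write $J=J_{\bar P|P}$. If $W$ is trivial, then $J$ is integral and we take $\Phi^y=J$. Suppose that $W=\{1,s\}$, and let $k$ represent $s$.

Let $\Sigma^\pm\subset\prod_\nu\Sigma_\nu$ consist of the series supported in finitely many sets of the form $\nu\pm\ZZ_{\geq0}h$. As $\Delta$ is invertible on $\Sigma^\pm$, each $e\in\Delta^{-1}\Sigma$ has expansions $e^\pm\in\Sigma^\pm$. The series $e^+-e^-$ is killed by $\Delta$, and it vanishes exactly when $e\in\Sigma$. If $\xi(h)<0$, then $\deg_\xi e$ is the maximum of $\xi$ on the weights of $e^+$. If $\xi(h)>0$, the same holds with $e^-$.

For $f\in I_P\sigma$ we have $Jf(1)\in\Delta^{-1}\Sigma$, and $Jf(1)\in\Sigma$ if $f$ is supported on the open double coset. So there is an $s$-map $\theta:\Sigma\to\prod_\nu\Sigma_\nu$, natural in $\sigma$, such that
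\begin{equation}\label{polar}
Jf(1)^+-Jf(1)^-=\theta(f(k^{-1})).
\end{equation}
Grade $I_P\sigma$ by $G/G^0=\Lambda/\Lambda_\alpha$, saying that $f$ has degree $x$ if the weights of $f(g)$ lie in $x-gG^0$ for all $g$. The actions of $\bar U$, of $a$ and of $t(a)$ preserve this grading. Hence $\theta$ preserves weights modulo $\Lambda_\alpha$. As $r$ runs over the reflections in $\Lambda_\alpha s$, the weight $r\nu$ runs once over $\nu+\Lambda_\alpha$. We can therefore write $\theta=\sum_r\theta^r$, where $\theta^r$ is an $s$-map sending $\Sigma_\nu$ to $\Sigma_{r\nu}$.

The vector $ry-y$ is a nonzero multiple of $h$. Write $r>y$ or $r<y$ according to the sign of this multiple. For homogeneous $e$, consider the two series
\[
\sum_{r>y}\theta^r(e)\in\Sigma^+,\qquad-\sum_{r<y}\theta^r(e)\in\Sigma^-.
\]
Their difference is $\theta(e)$, which is killed by $\Delta$. So they have the same image under $\Delta$, and this image lies in $\Sigma$. They are thus the two expansions of an element $\theta^y(e)\in\Delta^{-1}\Sigma$. This defines an $s$-map $\theta^y$, and \eqref{polar} shows that $\Phi^y=J-[\theta^y]$ is integral.

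We have $r\nu-y=s(\nu-y)+(ry-y)$. In the expansion that computes $\deg_\xi$, every term satisfies $\xi(ry-y)<0$. So $\theta^y$ is $y$-negative.

Finally, crossing the wall of $r$ changes $\theta^y$ by $\pm\theta^r$. The map $\theta^r\theta_n^{-1}$ is $M$-equivariant and preserves weights, so it is induced by a natural morphism ${}^n\sigma\to\sigma$.
\end{proof}

\begin{exem}
Let $G=\GL_{2m}(D)$ with its standard $K$, let $M=\GL_m(D)^2$, let $P$ be upper triangular, and take $k^{-1}=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For a suitable sign of $h$ and small enough $K'\subset M$,
\[
\theta(e)=\int_{\GL_m(D)}\varepsilon_{K'}\diag(X^{-1},X)\,e\ d^\times X,
\]
where $d^\times X$ is the additive measure $dX$ divided by the modulus of $X$. Over $\CC$ this is the classical computation of \cite{Ol}.

To see this, put $\bar u(X)=\left(\begin{smallmatrix}1&0\\X&1\end{smallmatrix}\right)$. The integral $\int f(\bar u(X))\,dX$ converges weight by weight, and it equals $Jf(1)^+$ by equivariance. By cuspidality, $g\mapsto\varepsilon_{K'}ge$ has compact support modulo the centre of $M$. So, after applying $\varepsilon_{K'}$, only invertible $X$ with $X^{-1}$ close to $0$ contribute to the remote weights of either integral. For such $X$, the Bruhat decomposition gives $f(\bar u(X))\,dX=\diag(X^{-1},X)f(k^{-1})\,d^\times X$. The two sides of the formula thus agree in remote weights. As both are killed by $\Delta$, they agree everywhere.
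\end{exem}

\subsection{Arbitrary corank}

\begin{theo}\label{stable}
Let $y\in\VV$ lie on no wall. For $P,P'\in\Pp$ and $\sigma\in\Cc$, there is a unique morphism $\Phi^y_{P'|P}:I_P\sigma\to I_{P'}\sigma$ such that $\Phi^y_{P'|P}-J_{P'|P}$ is $y$-negative. It is an isomorphism, it is natural in $\sigma$, and it depends only on the alcove of $y$. Moreover:
\begin{enumerate}
\item $\Phi^y_{P''|P'}\Phi^y_{P'|P}=c(P,P',P'')\,\Phi^y_{P''|P}$;
\item $\lambda_n\Phi^y_{P'|P}=\Phi^{ny}_{wP'|wP}\lambda_n$;
\item the nonzero components of $\Phi^y_{P'|P}-J_{P'|P}$ are indexed by elements $w$ such that $\partial(wP,P')<\partial(P,P')$.
\end{enumerate}
\end{theo}

\begin{proof}
By \eqref{JJ} and Proposition \ref{const}, the $y$-negative morphisms are stable under composition with one another and with the operators $J$. For the same reason, $J_{P''|P'}J_{P'|P}-c(P,P',P'')J_{P''|P}$ is $y$-negative.

Composing the maps of Lemma \ref{one} along a minimal gallery from $P$ to $P'$ thus gives a solution, which depends only on the alcove of $y$. Uniqueness, naturality, (1) and (2) all follow from Lemma \ref{rigid}: in each case the difference of the two sides is integral and $y$-negative ($ny$-negative for (2)). As $\Phi^y_{P|P}=1$, formula (1) with $P''=P$ shows that $\Phi^y_{P'|P}$ is invertible.

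For (3), put $\psi=\Phi^y_{P'|P}$ and choose $w$ as in Lemma \ref{triang}(3), so that $\psi_w$ is nonzero and integral. If $w\neq1$, then $\psi_w$ is also $y$-negative, contrary to Lemma \ref{rigid}. So $w=1$. Then $\psi_1-1$ is integral and negative, hence zero.
\end{proof}

\begin{coro}\label{basis}
Every morphism $I_P\sigma'\to I_P\sigma$ is uniquely of the form $\sum_w\Phi^y_{P|wP}[\theta_w]$, where $\theta_w:\Sigma'\to\Sigma$ is a $w$-map.
\end{coro}

\begin{proof}
By Theorem \ref{stable}(3), $\Phi^y_{P|wP}[\theta_w]$ is the sum of $J_{P|wP}[\theta_w]$ and of components with smaller $\partial$. This gives uniqueness. Existence follows by induction on $\partial$, since Lemma \ref{triang}(3) allows us to subtract the leading components.
\end{proof}

\begin{rema}
Cuspidality cannot be dropped. Take $R=\CC$, $G=\GL_3(F)$ and $M=\GL_2(F)\times F^\times$. Let $\pi$ be induced from $1\otimes\chi$, with $\chi$ unramified and in general position. Its two Jacquet modules are semisimple. Besides $1\otimes\chi$, one involves the principal series $|\cdot|^{1/2}\times\chi$ of $\GL_2(F)$, and the other involves $|\cdot|^{-1/2}\times\chi$. These have no common constituent on $M^0$. By second adjointness, $I_P\sigma\not\simeq I_{\bar P}\sigma$ for such a constituent $\sigma$.
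\end{rema}

\section{Hecke modules}\label{S4}

In this section we transpose the operators $\Phi^y$ to Jacquet modules and assemble them into the operators $T_n$. We then show that $I_P\sigma$ gives the free Hecke module on $\sigma$, which proves Theorems \ref{A} and \ref{B}. Let $d$ be the corank of $M$.

\subsection{Operators on Jacquet modules}

Let $V\in\Rr_d$, and let $E_P$ be the restriction of $\rp_{\bar P}V$ to $M^0$. It lies in $\Cc$, and second adjointness gives
\begin{equation}\label{adj}
\Hom_G(I_P\sigma,V)=\Hom_{M^0}(\sigma,E_P).
\end{equation}
By Yoneda's lemma, composition with $\lambda_n^{-1}$ defines an isomorphism ${}^nE_P\to E_{wP}$, which we simply denote by $n$. In this way $N$ acts on $\bigoplus_PE_P$, extending the action of $M^0$. Likewise, composition with $\Phi^y_{P'|P}$ defines an isomorphism $\varphi^y_{P|P'}:E_{P'}\to E_P$ in $\Cc$. We may replace $y$ by its alcove in the notation. Theorem \ref{stable} becomes
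\begin{equation}\label{phi}
\varphi^y_{P|P'}\varphi^y_{P'|P''}=c(P,P',P'')\,\varphi^y_{P|P''},\qquad
n\,\varphi^y_{P|P'}=\varphi^{ny}_{wP|wP'}\,n.
\end{equation}
In the situation at the end of Lemma \ref{one}, we get
\begin{equation}\label{wall}
\varphi^y_{P|P'}-\varphi^{y'}_{P|P'}=n^{-1}\beta=\beta'n^{-1},
\end{equation}
where $\beta'\in\Dd$ is a conjugate of $\beta$ (see \S\ref{operators}).

Fix $P_0\in\Pp$, write $I=I_{P_0}$ and $\EE(V)=E_{P_0}$, and define
\[
\gamma(n,n')=c(P_0,wP_0,ww'P_0).
\]
For $P\in\Pp$ and $n\in N$, define an operator on $\EE(V)$ by
\[
T_P(n)=c(P_0,P,wP_0)^{-1}\,\varphi^{\al}_{P_0|P}\,\varphi^{n\al}_{P|wP_0}\,n
=c(P_0,P,wP_0)^{-1}\,\varphi^{\al}_{P_0|P}\,n\,\varphi^{\al}_{w^{-1}P|P_0}.
\]

\begin{lemm}\label{walk}
\begin{enumerate}
\item We have $T_P(m)=m$ for $m\in M^0$, and
\[
T_P(n)\,T_{w^{-1}P}(n')=\gamma(n,n')\,T_P(nn').
\]
\item If $P,P'$ are adjacent along $\ker\alpha$, and no wall of direction $\alpha$ separates $\al$ from $n\al$, then $T_P(n)=T_{P'}(n)$.
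\item If $P,P'$ are adjacent along $\ker\alpha$, and $n$ lies above an element of $S$ of direction $\alpha$, then $T_P(n)-T_{P'}(n)$ is given by an element of $\Dd$ that does not depend on $V$.
\end{enumerate}
\end{lemm}

\begin{proof}
The first formula of (1) follows from \eqref{phi}. For the second, put $P_1=wP_0$ and $P_2=ww'P_0$. By \eqref{phi}, the product is $T_P(nn')$ multiplied by
\[
\frac{c(P,P_1,P)\,c(P_0,P,P_2)}{c(P_0,P,P_1)\,c(P_1,P,P_2)},
\]
and \eqref{expo} shows that this is $c(P_0,P_1,P_2)$.

For (2) and (3), put $z=c(P_0,P,P')c(P_0,P',P_1)$. By \eqref{expo}, it is also equal to $c(P,P',P_1)c(P_0,P,P_1)$. So \eqref{phi} gives
\[
z\big(T_P(n)-T_{P'}(n)\big)=
\varphi^{\al}_{P_0|P}\big(\varphi^{n\al}_{P|P'}-\varphi^{\al}_{P|P'}\big)\varphi^{n\al}_{P'|P_1}\,n .
\]
In case (2), the middle factor vanishes by Lemma \ref{one}. In case (3), we have $P'=wP$, and the middle factor is $\beta'n^{-1}$ by \eqref{wall}. The right-hand side is then $\varphi^{\al}_{P_0|P}\beta'\varphi^{\al}_{P|P_0}=c(P_0,P,P_0)\beta'$.
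\end{proof}

\subsection{The relations}

We say that $P$ is \emph{adapted} to $n$ if, for each wall separating $\al$ from $n\al$, the root of that direction which increases from $\al$ to $n\al$ is positive for $P$. Such a $P$ exists: take a chamber containing $y'-y$, for generic $y\in\al$ and $y'\in n\al$.

A minimal gallery between two adapted chambers crosses no hyperplane parallel to a separating wall. By Lemma \ref{walk}(2), the operator
\[
T_n=T_P(n),\qquad P\text{ adapted to }n,
\]
is therefore well defined. For the same reason, when $n$ lies above $S$, the operator $T_P(n)$ takes a single value as $P$ runs over the chambers not adapted to $n$. By Lemma \ref{walk}(3), this value is $T_n-b(n)$ for an element $b(n)\in\Dd$ independent of $V$, which we fix. This completes the definition of $\Hh_R(M)$ given in the introduction.

\begin{prop}
The operators $T_n$ make $\EE(V)$ a Hecke module, naturally in $V\in\Rr_d$.
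\end{prop}

\begin{proof}
Relation \eqref{H1} is contained in Lemma \ref{walk}(1). Suppose that $l(nn')=l(n)+l(n')$. Then $n\al$ lies on a minimal gallery from $\al$ to $nn'\al$. So if $P$ is adapted to $nn'$, then $P$ is adapted to $n$ and $w^{-1}P$ is adapted to $n'$. Lemma \ref{walk}(1) gives \eqref{H2}.

If $n$ lies above $S$ and $P$ is not adapted to $n$, then $w^{-1}P$ is. The same lemma gives $(T_n-b(n))T_n=\gamma(n,n)n^2$, which is \eqref{H3}.
\end{proof}

\subsection{Free modules and the equivalence}\label{equiv}

In any Hecke module $\mm$, relations \eqref{H1} and \eqref{H2} show that $T_n$ is a morphism ${}^n\mm\to\mm$ in $\Cc$. Hence $T_nz={}^nz\,T_n$ for $z\in\Dd$. By induction on $l(n)$, using \eqref{H2}, \eqref{H3} and the invertibility of $\gamma$, we get a finite expansion
\begin{equation}\label{table}
T_nT_{n'}=\sum_{l(x)\leq l(n)+l(n')}z_x\,T_{n_x},
\end{equation}
where the $z_x\in\Dd$ do not depend on $\mm$.

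For $\sigma\in\Cc_R(M)$, we have $I\sigma\in\Rr_d$ by \S\ref{J}. Let $\eta:\sigma\to\EE(I\sigma)$ be the unit of the adjunction \eqref{adj}.

\begin{prop}\label{free}
\begin{enumerate}
\item The maps $T_{n_x}\eta$ give a natural isomorphism $\bigoplus_{x\in\Wt}{}^{n_x}\sigma\to\EE(I\sigma)$.
\item For every $\mm\in\Hh_R(M)$, composition with $\eta$ is a bijection from $\Hom_{\Hh_R(M)}(\EE(I\sigma),\mm)$ to $\Hom_{M^0}(\sigma,\mm)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove (1) with $T_{P_0}(n)=n\varphi^{\al}_{w^{-1}P_0|P_0}$ in place of $T_n$. It suffices to do so after applying $\Hom_{M^0}(\sigma',-)$, for all finitely generated $\sigma'\in\Cc$. For $u:\sigma'\to{}^n\sigma$, the map $T_{P_0}(n)\eta u$ corresponds under \eqref{adj} to
\[
\Phi^{\al}_{P_0|w^{-1}P_0}\circ[\theta_n^{-1}\ind(u)].
\]
A $w^{-1}$-map $\Sigma'\to\Sigma$ is determined by its restriction to $\Sigma'_0=\sigma'$, whose image involves finitely many weights. It is thus uniquely a finite sum of maps $\theta_{n_x}^{-1}\ind(u_x)$, with $x$ above $w$. So our assertion is Corollary \ref{basis}.

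Now write $n$ as a product of $l(n)$ elements $n_i$ above $S$ and an element $\omega$ of length $0$. By Lemma \ref{walk}(1), up to central units, $T_{P_0}(n)$ is a product of factors $T_{n_i}$ or $T_{n_i}-b(n_i)$, followed by $T_\omega$. By \eqref{table} it follows that
\[
T_{P_0}(n)\in T_n+\sum_{l(x)<l(n)}\Dd\,T_{n_x}.
\]
Each $T_{n_x}\eta(\sigma)$ is stable under $\Dd$. By induction on the length, the two families of maps define the same filtration of $\EE(I\sigma)$ and agree on its graded pieces. This proves (1).

For (2), let $u:\sigma\to\mm$ be $M^0$-equivariant. By (1), the formula $T_{n_x}\eta(e)\mapsto T_{n_x}u(e)$ defines an $M^0$-equivariant map, which is the only possible extension of $u$. It commutes with $\Dd$, hence with all the $T_n$ by \eqref{table}.
\end{proof}

Theorem \ref{A} follows from Theorem \ref{stable}, Proposition \ref{free}(1) and the isomorphisms $\varphi^{\al}_{P|P'}$.

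\begin{proof}[Proof of Theorem \ref{B}]
The functor $\EE:\Rr_d\to\Hh_R(M)$ is exact. By Proposition \ref{free}(2) and \eqref{adj}, it induces a bijection
\[
\Hom_G(I\sigma,V)\simeq\Hom_{\Hh_R(M)}(\EE(I\sigma),\EE(V)).
\]
Every Hecke module $\mm$ has a presentation $\EE(I\sigma')\to\EE(I\mm)\to\mm\to0$, and its first arrow comes from a morphism $I\sigma'\to I\mm$. Let $\LL(\mm)$ be the cokernel of this morphism. Then $\Hom_G(\LL\mm,V)=\Hom_{\Hh_R(M)}(\mm,\EE V)$. So $\LL$ is left adjoint to $\EE$, and the unit $\mm\to\EE\LL\mm$ is an isomorphism because $\EE$ is exact.

Now let $M$ vary. By \S\ref{J}, the functor $\EE$ attached to $M$ kills the image of the functor $\LL$ attached to any Levi subgroup of corank $d$ not conjugate to $M$. So the exact functor $\Rr_d\to\prod_M\Hh_R(M)$ has a left adjoint whose unit is an isomorphism. Its kernel is $\Rr_{d-1}$, since the $E_P$, $P\in\Pp$, are all isomorphic. The counit becomes an isomorphism under this exact functor, so its kernel and cokernel lie in $\Rr_{d-1}$. The two functors therefore induce inverse equivalences between $\Rr_d/\Rr_{d-1}$ and $\prod_M\Hh_R(M)$.
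\end{proof}

\section{Quasi-projective representations}\label{S5}

We now return to the questions of \cite{MS1}. We prove the criterion for quasi-projectivity, apply it to the types of $\GL_m(D)$ and to their lattices, and then determine when a single layer of the filtration suffices.

\subsection{The criterion}\label{crit}

Say that $\sigma$ is \emph{$\sigma'$-projective} if every morphism from $\sigma$ to a quotient of $\sigma'$ lifts to $\sigma'$. For finitely generated $\sigma$, the class of such $\sigma'$ is closed under direct sums \cite[16.12]{AF}.

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $\sigma$ is ${}^n\sigma$-projective for all $n$. By Proposition \ref{free}(1), it is $\EE(I\sigma)$-projective. If $V$ is a quotient of $I\sigma$, then $\EE(V)$ is a quotient of $\EE(I\sigma)$. By \eqref{adj}, every morphism $I\sigma\to V$ lifts to $I\sigma$.

Conversely, suppose that $I\sigma$ is quasi-projective. Let $v:{}^n\sigma\to\sigma'$ be surjective, and let $u:\sigma\to\sigma'$. Using $\lambda_n$ and Theorem \ref{stable}, we have $I({}^n\sigma)\simeq I\sigma$. So $I(u)=I(v)\circ\psi$ for some $\psi:I\sigma\to I({}^n\sigma)$. Apply $\EE$, compose with $\eta$, and project onto the summand $x=1$ of Proposition \ref{free}(1). As this projection is natural, we obtain a lift of $u$.
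\end{proof}

\begin{coro}\label{lattice}
Let $\Oo$ be a $\ZZ'$-algebra which is a discrete valuation ring, with uniformizer $\varpi$. Let $\sigma\in\Cc_\Oo(M)$ be admissible and torsion-free, with $\sigma/\varpi\sigma$ absolutely irreducible. Then $I_P\sigma$ is quasi-projective if and only if the classes of $\sigma[1/\varpi]$ and $\sigma/\varpi\sigma$ have the same stabilizer in $N$.
\end{coro}

\begin{proof}
Nakayama's lemma, applied to the invariants under open pro-$p$ subgroups, shows that the nonzero subobjects of $\sigma$ are the $\varpi^i\sigma$. In particular $\sigma$ is finitely generated. By induction on $i$, every morphism $\sigma\to\sigma/\varpi^i\sigma$ is a scalar multiple of the projection. So $\sigma$ is $\sigma$-projective.

If $n$ stabilizes $\sigma[1/\varpi]$, then ${}^n\sigma\simeq\sigma$. Otherwise $\Hom_{M^0}(\sigma,{}^n\sigma)=0$. In that case $\sigma$ is ${}^n\sigma$-projective exactly when it has no nonzero morphism to any ${}^n\sigma/\varpi^i\,{}^n\sigma$, that is, when $n$ does not stabilize $\sigma/\varpi\sigma$.
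\end{proof}

\subsection{Types for $\GL_m(D)$}\label{types}

Let $G=\GL_m(D)$ and let $R$ be an algebraically closed field. Let $(\mathbf J,\boldsymbol\lambda)$ be a semisimple type covering a maximal simple type $(J_M,\lambda_M)$ of $M$, and put $\sigma=\ind_{J_M}^{M^0}\lambda_M$.

The intertwining of $\lambda_M$ in $M$ is its normalizer, which meets $M^0$ in $J_M$, and an irreducible cuspidal representation $\rho$ of $M$ is induced from an extension of $\lambda_M$ to this normalizer \cite[\S\S2.6, 3.1]{MS1}. So $\sigma$ embeds in the semisimple representation $\rho|_{M^0}$ and has only scalar endomorphisms. It is therefore irreducible. By Blondel's isomorphism, recalled in \cite[\S2.7]{MS1}, we have $\ind_{\mathbf J}^G\boldsymbol\lambda\simeq I_P\sigma$. Thus \cite[Th\'eor\`eme 2]{MS1} is a special case of Theorem \ref{C}.

Now take $M=G$. Let $\tilde\rho$ be an integral irreducible cuspidal $\overline\QQ_\ell$-representation, and let $a$ be the length of its reduction modulo $\ell$. Choose a lattice in its maximal simple type, over the ring of integers of a large enough finite extension of $\QQ_\ell$. By \cite[\S\S2.11, 3.5]{MS1}, the lattice reduces to a maximal simple type, and $a$ is the index of the normalizer of the first type in that of the second. The two stabilizers in Corollary \ref{lattice} are the products of these normalizers with $G^0$. Hence \emph{the compact induction of the lattice is quasi-projective if and only if $a=1$}. Examples with $a>1$ are given in \cite[\S3.5]{MS1}.

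\subsection{Flatness}\label{flat}

We keep the notation of Theorem \ref{D} and take $P_0=P$. Let $\Ee$ be the category of subquotients of direct sums of copies of $Q$. By Proposition \ref{free}(1), $\EE(V)$ is a direct sum of conjugates of $\sigma$ for $V\in\Ee$. So the functor
\[
\MM(V)=\Hom_G(Q,V)=\Hom_{M^0}(\sigma,\EE(V))
\]
is exact on $\Ee$ and commutes with direct sums. Using a free presentation, we get $\MM(\mm\otimes_HQ)=\mm$ for every right $H$-module $\mm$. The operators $T_n$ are invertible and permute the isotypic components of $\EE(V)$ transitively. So, for $V\in\Ee$, we have $\MM(V)=0$ if and only if $V\in\Rr_{d-1}$.

\begin{lemm}\label{embed}
Every right $H$-module $\mm$ embeds in a module $\mm'$ such that $\Tor_i^H(\mm',Q)=0$ for all $i>0$, and such that $\mm'\otimes_HQ$ has no nonzero subobject in $\Rr_{d-1}$.
\end{lemm}

\begin{proof}
Put $V=\mm\otimes_HQ$. Let $\tau$ be the direct summand of $\rp_{\bar P}V$ formed by the $M$-conjugates of $\sigma$, and put $\mm'=\MM(\ip_{\bar P}\tau)$. The projection onto $\tau$ gives a morphism $V\to\ip_{\bar P}\tau$, hence a morphism $\mm\to\mm'$. The latter is injective, because its composite with $\mm'\to\Hom_{M^0}(\sigma,\tau)$ is bijective.

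A representation of $M$ whose restriction to $M^0$ is a direct sum of $M$-conjugates of $\sigma$ is a quotient of a sum of copies of $\Sigma$. So $\tau$ has a resolution by such sums. Since $I_{\bar P}\sigma\simeq Q$, the representation $\ip_{\bar P}\tau$ has a resolution by sums of copies of $Q$. Applying $\MM$ gives a free resolution of $\mm'$, and tensoring with $Q$ gives back the resolution we started from. So the higher $\Tor$ groups vanish and $\mm'\otimes_HQ=\ip_{\bar P}\tau$. By Frobenius reciprocity, $\rp_{\bar P}$ kills no nonzero subobject of this representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Clearly (1) implies (2). Assume (2). The objects of $\Rr_d$ having no nonzero subquotient in $\Rr_{d-1}$ form a Serre subcategory closed under direct sums, so $\langle Q\rangle\cap\Rr_{d-1}=0$. By Theorem \ref{A}, and because $\LL\mm$ is a quotient of $I\mm$, the functors $\EE$ and $\LL$ exchange the two categories in (1). The counit has its kernel and cokernel in $\langle Q\rangle\cap\Rr_{d-1}$, which proves (1). In the same way, $\MM$ is an equivalence from $\Ee$ to the category of right $H$-modules. Its inverse $-\otimes_HQ$ is then exact, which proves (3).

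Assume (3). By Lemma \ref{embed}, no representation $\mm\otimes_HQ$ has a nonzero subobject in $\Rr_{d-1}$. Let $V_2\subset V_1\subset Q$ with $V_1/V_2\in\Rr_{d-1}$, and let $\mathfrak b$ be the right ideal $\MM(V_2)=\MM(V_1)$ of $H$. The subobject $V_1/\mathfrak bQ$ of $(H/\mathfrak b)\otimes_HQ$ is killed by $\MM$, so it is zero. Thus $V_1=\mathfrak bQ\subset V_2$, which proves (2).

With the notation of Lemma \ref{embed}, we have $\Tor_i^H(\mm,Q)\simeq\Tor_{i+1}^H(\mm'/\mm,Q)$ for $i>0$. By iteration, $Q$ is flat if $H$ has finite global dimension.

Finally, let $G=\GL_m(D)$. Up to conjugation and twisting, $\sigma$ occurs in $\bigotimes_i\rho_i^{\otimes n_i}$, where the $\rho_i$ are cuspidal and pairwise inertially inequivalent. By \S\ref{types} and \cite[\S\S2.8--2.10]{MS1}, $H$ is the tensor product of the affine Hecke algebras of the groups $\GL_{n_i}$, with parameters $q_i=q(\rho_i)$. Let $e_i$ be the least $e\geq2$ such that $1+q_i+\dots+q_i^{e-1}=0$ in $R$, or $\infty$ if there is none. When $e_i$ is finite, a suitable product of $e_i$ unramified twists of $\rho_i$ has a cuspidal subquotient \cite[\S6]{MS2}. So (2) implies that $n_i<e_i$ for all $i$.

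It remains to see that $H$ then has finite global dimension. The argument is standard. Let $H'$ be the Hecke algebra of the affine Coxeter system $(W',S')$ of type $\widetilde A_{n_i-1}$, where $2\leq n_i<e_i$. Its parabolic subalgebras $H'_X$, $X\subsetneq S'$, are semisimple. Form the complex with terms $H'\otimes_{H'_X}H'$, $X\subset S'$, and with the alternating sums of the natural projections as differentials. Filter it by the length in the right-hand factor.

The part of the graded complex indexed by $x\in W'$ has one copy of $H'$ for each subset of $\{s\in S':l(sx)>l(x)\}$. This set is nonempty because $W'$ is infinite, so the complex is exact. It is thus a finite projective resolution of the bimodule $H'$. Taking tensor products, we see that the tensor product of the algebras $H'$ has finite global dimension. So does $H$, which is obtained from it by finitely many skew Laurent extensions.
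\end{proof}

\end{document}
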